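\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ketbra}[2]{|#1\rangle\!\langle#2|}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newcommand{\Ia}{I_{\mathrm{acq}}}
\newcommand{\Id}{I_{\mathrm{dis}}}
\newcommand{\Stot}{\Sigma_\tau^{\mathrm{tot}}}
\newcommand{\Sth}{\Sigma_\tau^{(0)}}

\begin{document}

\title{Exact Trade-off between Speed, Dissipation, and Information under Quantum Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feedback can accelerate a state transformation at a given dissipation. A recent quantum speed limit describes this gain for memoryless jump feedback, through a drift term that depends on the protocol and is not a thermodynamic cost. Here, we derive a current--dissipation--information relation that contains no drift and holds for feedback with arbitrary classical memory, delay, and detection noise. It yields the exact minimum entropy production between any two full-rank states at given acquired information and time-integrated mobility. The minimum is the value of a convex program and is approached by three strokes of memoryless dynamics. From the relation we obtain a speed limit in which information shortens the distance to be covered, a necessary and sufficient condition for reversibility in finite time, and the exact finite-time Landauer cost with feedback. We also give an engine that approaches unit efficiency at finite power when all acquired information is counted as input.
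\end{abstract}

\maketitle

\textit{Introduction.---}Changing the state of a system in a finite time costs more than the second law demands. Without feedback, this excess is well understood. It is bounded by speed limits~\cite{Shiraishi2018,Lee2022} and power-efficiency trade-offs~\cite{Shiraishi2016}, and optimal transport gives its minimum at fixed activity or mobility~\cite{Dechant2022,VanVu2023}. These results fix, for example, the finite-time correction to the Landauer bound~\cite{Landauer1961,Proesmans2020,VanVu2023}.

Measurement and feedback add information to the list of resources. Information limits the entropy that a controller can remove~\cite{Touchette2000,Sagawa2008,Yada2022}, the stationary states it can maintain~\cite{Leighton2026}, and the precision of currents~\cite{Honma2026,Tojo2026}. Finite-time optima are known for classical linear systems~\cite{Sandberg2014} and for individual measurement and feedback stages of classical bipartite systems~\cite{Nagase2024,Kamijima2024,Nagase2025}. For quantum systems under memoryless, instantaneous, unital jump feedback, Liu, Honma, Bao, and Van Vu~\cite{Liu2026} recently derived a current--dissipation relation and the speed limit
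\begin{equation}\label{eq:old}
 \tau\geq\frac{d_T(\rho_0,\rho_\tau)}{\sqrt{\overline m\,\overline\sigma}+\overline b}.
\end{equation}
Here, $d_T$ is the $\ell_1$ distance between ordered spectra, and $\overline m$, $\overline\sigma$, and $\overline b$ are the time-averaged mobility, entropy production rate, and trace norm of the feedback drift. The drift must be computed from the protocol, and the bound places no constraint on dissipation once $\tau\overline b\geq d_T$. This leaves open which transformations are possible with given time, dissipation, and information.

In this Letter, we answer this question for controllers with a classical memory. We show that every protocol, however long or adaptive, is at least as costly as a sequence of three strokes: purification by feedback, thermal transport, and random mixing. This gives the exact minimum dissipation and a speed limit without a drift term. We apply the results to information erasure and to information engines.

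\textit{Setup.---}We consider a $d$-level system and a controller whose memory takes finitely many values $\mu$. The value $\mu$ has probability $\pi_\mu$, and $\rho_\mu$ is the state of the system conditioned on it. The memory is blank at $t=0$ and is cleared at $t=\tau$. A protocol is any finite sequence of the following steps.

(i) \emph{Thermal contact.} Each $\rho_\mu$ evolves under
\begin{equation}
 \mathcal L^0[\rho]=-i[H,\rho]+\sum_k\Bigl(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Bigr),
\end{equation}
where $H$ and $L_k$ depend arbitrarily on $\mu$ and piecewise analytically on $t$. The index $k$ runs over the channels of all reservoirs. Local detailed balance reads $L_k=\ee^{\Delta s_k/2}L_{k^*}^\dagger$, where $\Delta s_k$ is the reservoir entropy change and the reverse channel $k^*$ may equal $k$.

(ii) \emph{Readout.} An outcome $o$ is appended to the memory, which splits each state as $\rho_\mu=\sum_o\pi_{o|\mu}\rho_{\mu o}$.

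(iii) \emph{Feedback.} A unital channel $\mathcal F_\mu$ acts on $\rho_\mu$.

(iv) \emph{Memory update.} The memory is processed by an arbitrary stochastic map, which may erase it.

Reading a detector that has monitored the reservoirs is a step of type (ii), whatever its efficiency or noise. Delays and filters are implemented by the memory. Direct measurements with Kraus operators $K_o$ are also included. The operators $\sqrt{\rho_\mu}K_o^\dagger K_o\sqrt{\rho_\mu}$ sum to $\rho_\mu$ and are unitarily equivalent to $K_o\rho_\mu K_o^\dagger$~\cite{Nielsen2001}, so such a measurement acts as a readout followed by a unitary. A nonunital channel is a measurement of this kind whose outcome is erased, and it is charged for information accordingly.

The conditional entropy $S_c=\sum_\mu\pi_\mu S(\rho_\mu)$, where $S$ is the von Neumann entropy, cannot increase in step (ii) and cannot decrease in steps (iii) and (iv). Its total decrease in readouts is the \emph{acquired information} $\Ia$. For direct measurements whose record is kept, $\Ia$ is the quantum-classical transfer entropy~\cite{Sagawa2008,Yada2022}. The total increase of $S_c$ in memory updates is the \emph{discarded information} $\Id$, and its total increase in steps (iii) and (iv) together is the \emph{control loss} $\Xi\geq\Id$. The thermal entropy production $\Sth$ is the change of $S_c$ during thermal contacts plus the reservoir entropy change $\Delta S_{\rm env}$.

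The changes of $S_c$ add up to $\Delta S_{\rm sys}=S(\rho_\tau)-S(\rho_0)$. With $I:=\Id-\Ia$, we therefore have
\begin{align}
 \Sigma_\tau&:=\Delta S_{\rm sys}+\Delta S_{\rm env}-I=\Sth+\Xi-\Id,\label{eq:Sigma}\\
 \Stot&:=\Delta S_{\rm sys}+\Delta S_{\rm env}+\Ia=\Sth+\Xi,\label{eq:Stot}
\end{align}
and $\Stot\geq\Sigma_\tau\geq\Sth$. The entropy production $\Sigma_\tau$ counts only the net consumed information, as in Refs.~\cite{Honma2026,Liu2026}. The total $\Stot$ counts all acquired information, as in Ref.~\cite{Sagawa2008}. We minimize both.

The dynamics of Ref.~\cite{Liu2026} is the Wiseman equation~\cite{Wiseman1994},
\begin{equation}\label{eq:Wiseman}
 \dot\rho_t=\mathcal L^0[\rho_t]+\sum_{k\in\mathcal K}a_k\bigl(\mathcal F_k[\rho_k']-\rho_k'\bigr),
\end{equation}
where $\mathcal K$ is the set of recorded channels, $a_k=\Tr(L_k\rho_tL_k^\dagger)$, and $\rho_k'=L_k\rho_tL_k^\dagger/a_k$. It is the limit in which steps (i)--(iv) are repeated rapidly and the memory is cleared each time. In this limit,
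\begin{equation}\label{eq:rates}
\begin{aligned}
 \dot I_{\rm acq}&=\sum_{k\in\mathcal K}a_kD(\rho_k'\Vert\rho_t),\\
 \dot I_{\rm dis}&=\sum_{k\in\mathcal K}a_kD(\mathcal F_k[\rho_k']\Vert\rho_t),
\end{aligned}
\end{equation}
where $D$ is the relative entropy, so $I$ and $\Sigma_\tau$ coincide with the quantities of Ref.~\cite{Liu2026}. Our bounds hold for Eq.~\eqref{eq:Wiseman} with $\rho_t>0$ (Appendix D).

\textit{Current--dissipation--information relation.---}We first bound the currents driven by the reservoirs. Write $\rho_\mu=\sum_x\lambda_x\proj{x}$, choosing the basis to diagonalize $\mathcal L^0[\rho_\mu]$ within each degenerate eigenspace. Let $\phi_k^{xy}=|\langle x|L_k|y\rangle|^2\lambda_y$ be the flux from $y$ to $x$, and let $\ell_k^{xy}$ be the logarithmic mean of $\phi_k^{xy}$ and $\phi_{k^*}^{yx}$. For weights $c_k^{xy}=-c_{k^*}^{yx}$, which may depend on $t$ and $\mu$, the current and the mobility are
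\begin{equation}
\begin{aligned}
 J_t&:=\sum_\mu\pi_\mu\sum_{k,x,y}c_k^{xy}\phi_k^{xy},\\
 m_t&:=\frac12\sum_\mu\pi_\mu\sum_{k,x,y}(c_k^{xy})^2\ell_k^{xy}.
\end{aligned}
\end{equation}
With $M_\tau:=\int_0^\tau m_t\,\dd t=\tau\overline m$, every protocol obeys (Appendix A)
\begin{equation}\label{eq:cdr}
 \Bigl(\int_0^\tau|J_t|\,\dd t\Bigr)^2\leq M_\tau\Sth\leq M_\tau\Sigma_\tau .
\end{equation}
For Eq.~\eqref{eq:Wiseman}, this is the relation of Ref.~\cite{Liu2026}, whose proof carries over to conditional states. A related short-time bound for history-dependent feedback appears in Ref.~\cite{Tojo2026}.

Equation~\eqref{eq:cdr} does not restrict the motion caused by the controller. To include this motion, let $u_x=\langle x|\mathcal L^0[\rho_\mu]|x\rangle$ and choose $c_k^{xy}=z_x-z_y$, with $z_x=1$ if $u_x>0$ and $z_x=-1$ otherwise. We keep this choice until we turn to engines. The integrated current is then the thermal path length
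\begin{equation}
 \Lambda_\tau:=\int_0^\tau\dd t\sum_\mu\pi_\mu\sum_x|u_x| .
\end{equation}
Reference~\cite{Liu2026} fixes the signs $z_x$ by the end points instead. In both cases, $m_t$ is at most twice the mean jump rate.

Let $p$ and $q$ be the spectra of $\rho_0$ and $\rho_\tau$ in decreasing order, so that $d_T=\|p-q\|_1$. For ordered probability vectors, $r\succ p$ means $\sum_{x\leq n}r_x\geq\sum_{x\leq n}p_x$ for all $n$, and $S(p)$ is the Shannon entropy. Our main result is that \emph{for every protocol there exist ordered probability vectors $r\succ p$ and $s\succ q$ such that}
\begin{subequations}\label{eq:main}
\begin{align}
 S(p)-S(r)&\leq\Ia,\label{eq:main-a}\\
 \|r-s\|_1^2\leq\Lambda_\tau^2&\leq M_\tau\Sth,\label{eq:main-b}\\
 S(q)-S(s)&\leq\Xi .\label{eq:main-c}
\end{align}
\end{subequations}
The proof is given in Appendix B. The left-hand sides are the costs of the three strokes
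\begin{equation}\label{eq:strokes}
 p\xrightarrow{\ \text{feedback}\ }r\xrightarrow{\ \text{reservoir}\ }s\xrightarrow{\ \text{mixing}\ }q .
\end{equation}
The actual protocol need not pass through $r$ or $s$. Equation~\eqref{eq:main} states that it cannot outperform this sequence by interleaving measurements with thermal contacts or by storing outcomes for later use.

\textit{Minimum dissipation.---}Each stroke in Eq.~\eqref{eq:strokes} can be performed at the stated cost, so the relation determines the optimal trade-off. Fix full-rank states $\rho_0$ and $\rho_\tau$ and budgets $I_*\geq0$ and $M_*>0$. Over all protocols with $\Ia\leq I_*$ and $\tau\overline m\leq M_*$,
\begin{align}
 \inf\Sigma_\tau&=\min_{r,s}\frac{\|r-s\|_1^2}{M_*},\label{eq:min1}\\
 \inf\Stot&=\min_{r,s}\Bigl[\frac{\|r-s\|_1^2}{M_*}+S(q)-S(s)\Bigr],\label{eq:min2}
\end{align}
where the minima run over ordered $r\succ p$ and $s\succ q$ with $S(r)\geq S(p)-I_*$. Both are convex programs in $2d$ variables. The lower bounds follow from Eqs.~\eqref{eq:Sigma}, \eqref{eq:Stot}, and \eqref{eq:main}, and hold for states of any rank. Appendix C approaches them within Eq.~\eqref{eq:Wiseman}, using unitary feedback and a single reservoir. Hence, when the Hamiltonian and the jump operators can be chosen freely, memory and adaptivity give no advantage.

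Reference~\cite{Liu2026} found a qubit protocol with $\Sigma_\tau=0$ at finite $\tau$. We can now decide when this is possible in general. Let $p\vee q$ be the least vector that majorizes both $p$ and $q$~\cite{Cicalese2002}. It has the largest entropy among all such vectors. For any finite $M_*$, Eq.~\eqref{eq:min1} therefore gives
\begin{equation}\label{eq:reversible}
 \inf\Sigma_\tau=0\quad\Longleftrightarrow\quad I_*\geq S(p)-S(p\vee q).
\end{equation}
If neither spectrum majorizes the other, this threshold is positive and exceeds $-\Delta S_{\rm sys}$. Information is then needed even when the entropy increases. Similarly, $\inf\Stot=0$ if and only if $q\succ p$ and $I_*\geq-\Delta S_{\rm sys}$.

\textit{Quantum speed limit.---}Combining Eq.~\eqref{eq:main} with Pinsker's inequality eliminates $r$ and $s$ (Appendix E). With $\overline\sigma=\Sigma_\tau/\tau$, we obtain
\begin{equation}\label{eq:qsl}
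 \tau\geq\frac{d_T(\rho_0,\rho_\tau)-\sqrt{2\Ia}-\sqrt{2\Xi}}{\sqrt{\overline m\,\overline\sigma}} .
\end{equation}
If the denominator vanishes, the numerator cannot be positive. For unitary feedback, $\Xi=\Id$, so the controller enters only through the information it acquires and discards.

Three features distinguish this bound from Eq.~\eqref{eq:old}. First, feedback shortens the distance by an amount that does not grow with the duration, the dimension, or the number of feedback operations. Neither constant $2$ can be lowered. Taking a qubit from $(\frac12,\frac12)$ to $(\frac12+\epsilon,\frac12-\epsilon)$ by feedback alone gives $d_T=2\epsilon$ and $\Ia=2\epsilon^2+O(\epsilon^4)$, and the reverse process gives the same value of $\Xi$.

Second, the net information $I$ cannot replace $\Ia$ and $\Xi$. For $d\geq3$, choose $p\neq q$ with $S(p)=S(q)$ and follow Eq.~\eqref{eq:strokes} with $r=s=p\vee q$. Then $\Sigma_\tau=M_\tau=I=0$, although $d_T>0$. This explains why a bound built on $\Sigma_\tau$ and $I$ needs an additional term.

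Third, Eq.~\eqref{eq:old} remains valid for Eq.~\eqref{eq:Wiseman} and can be stronger for a particular protocol whose drift is known. However, no bound that uses only the end points, $I_*$, and $M_*$ can improve on Eqs.~\eqref{eq:min1} and \eqref{eq:min2}. Without a controller, Eq.~\eqref{eq:qsl} reduces to a speed limit of the form found in Ref.~\cite{VanVu2023}.

\textit{Example I: Finite-time information erasure.---}Let a system in contact with a reservoir at inverse temperature $\beta$ be reset from $\mathbb I/d$ to a given pure state, with error probability at most $\varepsilon\in(0,1-1/d)$. Define
\begin{equation}
 h(e):=-e\ln e-(1-e)\ln(1-e)+e\ln(d-1),
\end{equation}
which increases from $0$ to $\ln d$ on $[0,1-1/d]$. Let $e(I_*):=h^{-1}([\ln d-I_*]_+)$, where $[x]_+=\max\{x,0\}$. This is the smallest error that feedback alone can reach with information $I_*$. For $I_*\leq\ln d-h(\varepsilon)$, the infimum of the dissipated heat over all protocols within the budgets is (Appendix E)
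\begin{equation}\label{eq:landauer}
 \beta Q_{\min}=\ln d-h(\varepsilon)-I_*+\frac{4[e(I_*)-\varepsilon]^2}{M_*}.
\end{equation}
The optimal protocol spends all of its information at the start, where a given displacement changes the entropy least, and leaves the remainder to the reservoir.

In the quasistatic limit, one nat of information saves one $k_{\rm B}T$ of heat. In finite time it saves more,
\begin{equation}
 -\frac{\partial(\beta Q_{\min})}{\partial I_*}=1+\frac{8[e(I_*)-\varepsilon]}{M_*\,h'(e(I_*))},
\end{equation}
and this marginal value diverges as $I_*^{-1/2}$ for $I_*\to0$.

For a qubit obeying Eq.~\eqref{eq:Wiseman} with $\dot I\leq0$, as in the erasure model of Ref.~\cite{Liu2026}, the acquired information can be replaced by the smaller quantity $|I|$ (Appendix D). This gives
\begin{equation}\label{eq:landauer-net}
 \beta Q\geq-\Delta S_{\rm sys}+I+\frac{4[e(|I|)-\varepsilon]_+^2}{\tau\overline m},
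\end{equation}
which has the form of the finite-time Landauer bound of Ref.~\cite{Liu2026}, with the drift eliminated.

\textit{Power-efficiency trade-off.---}We now turn to an isothermal engine whose output power $P>0$ is a weighted current, and take all rates as long-time averages. The first law reads $P=P_F-\dot Q$, where $P_F$ is the power supplied by the controller. The two entropy productions correspond to two efficiencies,
\begin{equation}
 \eta_I:=\frac{P}{P_F-\dot I/\beta},\qquad
 \eta_{\rm acq}:=\frac{P}{P_F+\dot I_{\rm acq}/\beta}\leq\eta_I .
\end{equation}
Equation~\eqref{eq:Sigma} gives $\overline\sigma=\beta P(1-\eta_I)/\eta_I$, and Eq.~\eqref{eq:Stot} gives $\overline\sigma+\dot I_{\rm dis}=\beta P(1-\eta_{\rm acq})/\eta_{\rm acq}$. Since $P^2\leq\overline m\,\overline\sigma$ by Eq.~\eqref{eq:cdr},
\begin{equation}\label{eq:power}
 P\leq\beta\overline m\,\frac{1-\eta_I}{\eta_I}
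 =\beta\overline m\,\frac{1-\eta_{\rm acq}}{\eta_{\rm acq}}-\frac{\overline m\,\dot I_{\rm dis}}{P}.
\end{equation}
The trade-off of Ref.~\cite{Liu2026} thus survives memory, delay, and imperfect detection. The second form shows the power lost by discarding information.

This loss can be large. The collective engine of Ref.~\cite{Liu2026} has rates proportional to the system size $N$ and reaches $\eta_I\to1$ at finite power. Each recorded jump confines that engine to two of its four states, whose stationary populations all have positive limits. Equation~\eqref{eq:rates} then gives $\dot I_{\rm acq}\propto N$, so $\eta_{\rm acq}=O(N^{-1})$.

\textit{Example II: Information engine that discards nothing.---}The feedback stroke in Eq.~\eqref{eq:strokes} removes this loss. Consider two degenerate levels. An unrecorded transition $1\to2$, with rate $\Gamma\ee^{-\beta w}$, carries a particle against a chemical potential difference $w>0$. The reverse transition has rate $\Gamma$. For populations with $\lambda_1/\lambda_2=\ee^{\beta w+f}$ and $f>0$, the particle current is $j=\Gamma\lambda_2(\ee^f-1)$. We add one recorded channel,
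\begin{equation}
 L=\sqrt{\frac{j}{\lambda_1-\lambda_2}}\left(\sqrt{\frac{\lambda_2}{\lambda_1}}\proj1+\sqrt{\frac{\lambda_1}{\lambda_2}}\proj2\right),
\end{equation}
and swap the two levels after each of its jumps.

The jump exchanges the two populations, and the swap restores them. Thus $\mathcal F[\rho']=\rho$ and $\dot I_{\rm dis}=0$. The channel returns probability from $2$ to $1$ at the net rate $j$, so $\rho$ is stationary. We have $P_F=0$ and $\dot I_{\rm acq}=j(\beta w+f)$, and hence
\begin{equation}
 P=wj,\quad\overline m=\frac{w^2j}{f},\quad\eta_{\rm acq}=\eta_I=\frac{\beta w}{\beta w+f}.
\end{equation}
Equation~\eqref{eq:power} is saturated at every efficiency. With $\Gamma\propto N$, the same scaling of rates as above, and $f=1/N$, the power tends to a positive constant while $1-\eta_{\rm acq}=O(N^{-1})$.

\textit{Summary.---}We have shown that any feedback protocol with a classical memory is at least as costly as one purification, one thermal transport, and one mixing stroke. This determines the minimum dissipation at given information and mobility, and with it a speed limit, a criterion for finite-time reversibility, and the finite-time cost of erasure. The lower bounds also hold when the available couplings are restricted, but they need not then be attainable. The controller is charged only for information. Jumps that leave the eigenstates unchanged carry no mobility, and the energy cost of the detector is not included. The optimal trade-offs for a limited measurement rate and for a quantum memory remain open.

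\textit{Data availability.---}No data were created or analyzed in this work.

\section*{End Matter}

\textit{Appendix A: Current--dissipation relation for conditional states.---}On each analytic piece of a thermal contact, the eigenvalues and eigenvectors of $\rho_\mu$ can be chosen analytic in $t$~\cite{Kato}. Define $j_k^{xy}=\phi_k^{xy}-\phi_{k^*}^{yx}$, so that $\dot\lambda_x=u_x=\sum_{k,y}j_k^{xy}$. An eigenvalue either vanishes identically or is positive except at isolated times. In the first case, all fluxes into and out of that eigenstate vanish, and we omit it.

Local detailed balance gives the force
\begin{equation}
 f_k^{xy}:=\ln\frac{\phi_k^{xy}}{\phi_{k^*}^{yx}}=\Delta s_k+\ln\frac{\lambda_y}{\lambda_x},
\end{equation}
and $j_k^{xy}=\ell_k^{xy}f_k^{xy}$ by the definition of the logarithmic mean. For each $\mu$, the system entropy changes at the rate $\frac12\sum j_k^{xy}\ln(\lambda_y/\lambda_x)$ and the reservoir entropy at the rate $\frac12\sum j_k^{xy}\Delta s_k$. Therefore,
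\begin{equation}\label{eq:forms}
\begin{aligned}
 \Sth&=\frac12\int_0^\tau\dd t\sum_{\mu,k,x,y}\pi_\mu\,\ell_k^{xy}(f_k^{xy})^2,\\
 J_t&=\frac12\sum_{\mu,k,x,y}\pi_\mu\,\ell_k^{xy}c_k^{xy}f_k^{xy}.
\end{aligned}
\end{equation}
The Cauchy--Schwarz inequality with the measure $\frac12\pi_\mu\ell_k^{xy}\dd t$ gives Eq.~\eqref{eq:cdr}. For $c_k^{xy}=z_x-z_y$, we have $J_t=\sum_\mu\pi_\mu\sum_xz_xu_x$, which proves the second inequality in Eq.~\eqref{eq:main-b}.\\

\textit{Appendix B: Proof of the main relation.---}We construct a classical process that reproduces all conditional spectra, and then condition its end points on its entire control history. Let $\lambda(\rho)$ denote the ordered spectrum and $a^\downarrow$ the decreasing rearrangement of a vector $a$. We use four standard facts~\cite{Majorization}:

(a) $\lambda(\sum_iw_i\rho_i)\prec\sum_iw_i\lambda(\rho_i)$ for probabilities $w_i$.

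(b) $\lambda(\mathcal F[\rho])\prec\lambda(\rho)$ for a unital channel $\mathcal F$.

(c) If $a\prec b$, then $a$ is a convex combination of permutations of $b$.

(d) $\|a^\downarrow-b^\downarrow\|_1\leq\|a-b\|_1$.

Number the steps by $i=1,\dots,n$. Let $\mu_i$ be the memory, $\rho_{\mu_i}$ the conditional state, and $S_i$ the value of $S_c$ after step $i$. The values $\mu_0$ and $\mu_n$ are constants. We introduce labels $X_i\in\{1,\dots,d\}$ such that $X_i$ has distribution $\lambda(\rho_{\mu_i})$ given $\mu_i$. In particular, $X_0\sim p$ and $X_n\sim q$. Each step also carries a random permutation $\Pi_i$, and we set $Y_i=(\mu_{i-1},\Pi_i,\mu_i)$. With $\mathsf H$ and $\mathsf I$ the classical entropy and mutual information, define
\begin{equation}
\begin{aligned}
 g_i&:=\mathsf I(X_{i-1}{:}Y_i|\mu_{i-1})=S_{i-1}-\mathsf H(X_{i-1}|Y_i),\\
 \xi_i&:=\mathsf I(X_i{:}Y_i|\mu_i)=S_i-\mathsf H(X_i|Y_i).
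\end{aligned}
\end{equation}
We now specify the joint law of $(X_{i-1},Y_i,X_i)$ for each type of step. The pair $(\mu_{i-1},\mu_i)$ always has its actual distribution.

\emph{Thermal contact.} Here $\mu_i=\mu_{i-1}$. Let $\Pi_i$ be the identity, so that $g_i=\xi_i=0$. For each memory value, couple $X_{i-1}$ and $X_i$ maximally, so that they differ with probability equal to half the $\ell_1$ distance between their distributions. By (d) and $\dot\lambda_x=u_x$, the sum over all thermal contacts obeys
\begin{equation}\label{eq:coupling}
 2\sum_{i\ \rm thermal}\Pr(X_i\neq X_{i-1})\leq\Lambda_\tau .
\end{equation}

\emph{Readout.} By (a), $\lambda(\rho_{\mu_{i-1}})\prec\mathbb E[\lambda(\rho_{\mu_i})|\mu_{i-1}]$. Given both memory values, draw $X_i$ from $\lambda(\rho_{\mu_i})$, draw $\Pi_i$ independently, and set $X_{i-1}=\Pi_i^{-1}(X_i)$. By (c), the law of $\Pi_i$ can be chosen, as a function of $\mu_{i-1}$ only, so that $X_{i-1}$ has the required distribution given $\mu_{i-1}$. Then $\mathsf H(X_{i-1}|Y_i)=\mathsf H(X_i|Y_i)=S_i$. Thus $g_i=S_{i-1}-S_i$ and $\xi_i=0$.

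\emph{Feedback or memory update.} By (b) or (a), respectively, $\lambda(\rho_{\mu_i})\prec\mathbb E[\lambda(\rho_{\mu_{i-1}})|\mu_i]$. Given both memory values, draw $X_{i-1}$ from $\lambda(\rho_{\mu_{i-1}})$, draw $\Pi_i$ independently, and set $X_i=\Pi_i(X_{i-1})$. By (c), the law of $\Pi_i$ can be chosen, as a function of $\mu_i$ only, so that $X_i$ has the required distribution given $\mu_i$. Then $\mathsf H(X_{i-1}|Y_i)=\mathsf H(X_i|Y_i)=S_{i-1}$. Thus $g_i=0$ and $\xi_i=S_i-S_{i-1}$.

It follows that $\sum_ig_i=\Ia$ and $\sum_i\xi_i=\Xi$. Consecutive laws agree on the marginal of $(X_i,\mu_i)$. We can therefore join them into one process whose past and future are independent given $(X_i,\mu_i)$.

Let $Y=(Y_1,\dots,Y_n)$. The chain rule gives
\begin{equation}\label{eq:forward}
\begin{aligned}
 \mathsf I(X_0{:}Y)&=\sum_i\bigl[\mathsf H(Y_i|Y_{<i})-\mathsf H(Y_i|Y_{<i},X_0)\bigr]\\
 &\leq\sum_i\bigl[\mathsf H(Y_i|\mu_{i-1})-\mathsf H(Y_i|\mu_{i-1},X_{i-1})\bigr]\\
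 &=\Ia .
\end{aligned}
\end{equation}
For the first term, we used that $\mu_{i-1}$ is a function of $Y_{<i}$. For the second, we conditioned further on $X_{i-1}$ and used the Markov property. Since $\mu_i$ is a function of $Y_{>i}$, the same argument in reverse order gives
\begin{equation}\label{eq:backward}
 \mathsf I(X_n{:}Y)\leq\sum_i\bigl[\mathsf H(Y_i|\mu_i)-\mathsf H(Y_i|\mu_i,X_i)\bigr]=\Xi .
\end{equation}
These two sums are analogous to the forward and backward transfer entropies~\cite{Ito2016}.

Let $P_0^Y$ and $P_n^Y$ be the distributions of $X_0$ and $X_n$ given $Y$, and define
\begin{equation}
 r:=\mathbb E\bigl[(P_0^Y)^\downarrow\bigr],\qquad s:=\mathbb E\bigl[(P_n^Y)^\downarrow\bigr].
\end{equation}
Since $p=\mathbb E[P_0^Y]$, fact (a) gives $r\succ p$. Concavity of the entropy and Eq.~\eqref{eq:forward} give $S(r)\geq\mathsf H(X_0|Y)\geq S(p)-\Ia$, which is Eq.~\eqref{eq:main-a}. In the same way, $s\succ q$, and Eq.~\eqref{eq:backward} gives Eq.~\eqref{eq:main-c}.

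Finally, $\Pi=\Pi_n\cdots\Pi_1$ is a function of $Y$, and $X_n=\Pi(X_0)$ unless the label changes during a thermal contact. Convexity of the norm, fact (d), and Eq.~\eqref{eq:coupling} yield
\begin{equation}
\begin{aligned}
 \|r-s\|_1&\leq\mathbb E\|\Pi P_0^Y-P_n^Y\|_1\\
 &\leq2\Pr[X_n\neq\Pi(X_0)]\leq\Lambda_\tau,
\end{aligned}
\end{equation}
where $\Pi P_0^Y$ is the distribution of $\Pi(X_0)$ given $Y$. This completes the proof of Eq.~\eqref{eq:main}.\\

\textit{Appendix C: Optimal protocols.---}With discrete steps, the outer strokes follow from fact (c), as in Ref.~\cite{Nielsen2001}. Write $p$ as a mixture of permutations of $r$, read out the permutation, and undo it. This gives $\Ia=S(p)-S(r)$ and $\Xi=0$. To turn $s$ into $q$, draw a random permutation in the memory, apply it, and erase it. This gives $\Xi=\Id=S(q)-S(s)$.

We now realize all three strokes within Eq.~\eqref{eq:Wiseman}. The state stays diagonal in an eigenbasis of $\rho_0$, and a final Hamiltonian rotation aligns it with $\rho_\tau$ at no cost. In each stroke, the eigenvalues $\lambda(t)$ move along a straight line with constant velocity $v$. Assume first that $p,r,s,q$ have positive, strictly decreasing entries. For $x<d$, let $V_x=\sum_{y\leq x}v_y$, and let $U_x$ swap $|x\rangle$ and $|x+1\rangle$. With $\gamma_x=V_x/(\lambda_x-\lambda_{x+1})$, direct evaluation gives
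\begin{equation}\label{eq:swaps}
\begin{aligned}
 \sum_x\gamma_x(\rho-U_x\rho U_x)&=\sum_xv_x\proj x,\\
 \sum_x\gamma_xD(U_x\rho U_x\Vert\rho)&=\sum_xV_x\ln\frac{\lambda_x}{\lambda_{x+1}}=-\dot S .
\end{aligned}
\end{equation}

\emph{Feedback stroke.} Since $r\succ p$, we have $\gamma_x\geq0$. Set $H=0$ and record the channels
\begin{equation}
 L_x=\sqrt{\gamma_x}\,(U_x\rho U_x\rho^{-1})^{1/2},
\end{equation}
where $\rho$ is the prescribed state at time $t$, applying $U_x$ after each jump. These operators are real and diagonal, so they are their own reverses and contribute nothing to $\Sth$ or $M_\tau$. The state is $U_x\rho U_x$ after a jump and $\rho$ after the feedback. By Eq.~\eqref{eq:swaps}, the prescribed path solves Eq.~\eqref{eq:Wiseman}, with $\Ia=S(p)-S(r)$ and $\Xi=0$. The stroke is the time reverse of a mixing process, following the design principle of Ref.~\cite{Horowitz2011} (see also Ref.~\cite{Leighton2026}).

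\emph{Thermal stroke.} We transport probability under a uniform force $f>0$, as in Refs.~\cite{Dechant2022,VanVu2023}. For each pair with $v_x>0>v_y$, let $j^{xy}=2v_x|v_y|/\|v\|_1$ and use the unrecorded jumps
\begin{equation}
 \sqrt{\frac{j^{xy}}{(1-\ee^{-f})\lambda_y}}\,\ketbra xy,\qquad
 \sqrt{\frac{j^{xy}}{(\ee^{f}-1)\lambda_x}}\,\ketbra yx .
\end{equation}
They satisfy detailed balance with one reservoir for the energies $\beta E_x=-\ln\lambda_x-fz_x/2$. Each pair carries the current $j^{xy}$ under the force $f$, so $\dot\lambda=v$. A stroke of $\ell_1$ length $\Lambda$ then has $\Sth=f\Lambda/2$ and $M_\tau=2\Lambda/f$. The choice $f=2\Lambda/M_*$ gives $M_\tau=M_*$ and $\Sth=\Lambda^2/M_*$. This stroke requires only positive end points.

\emph{Mixing stroke.} Since $q\prec s$, we have $\gamma_x\leq0$. Set $H=0$, record $L_x=\sqrt{-\gamma_x}\,\mathbb I$, and apply $U_x$ after each jump. By Eq.~\eqref{eq:swaps}, the state follows the prescribed path, with $\Ia=0$ and $\Xi=\Id=S(q)-S(s)$.

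Together, the strokes give $\Sigma_\tau=\|r-s\|_1^2/M_*$ and $\Stot=\Sigma_\tau+S(q)-S(s)$.

For general feasible $r$ and $s$, we argue by approximation. If $r\neq p$, move $r$ slightly toward $p$, so that $S(p)-S(r)<I_*$ by concavity. If $r=p$, omit the feedback stroke. Next, mix each of $p,r,s,q$ with weight $\epsilon$ with one fixed positive, strictly decreasing probability vector. This preserves the majorization relations and, for small $\epsilon$, the information budget. Connect $p$ and $q$ to their perturbed versions by two additional thermal strokes, of total length at most $4\epsilon$. Use the common force $f=2\Lambda/M_*$, where $\Lambda$ is now the total thermal length. Letting both perturbations vanish proves Eqs.~\eqref{eq:min1} and \eqref{eq:min2}.\\

\textit{Appendix D: Continuous jump feedback.---}Consider Eq.~\eqref{eq:Wiseman} with piecewise analytic coefficients and $\rho_t>0$ on $[0,\tau]$. The quantities $J_t$, $m_t$, $\Lambda_\tau$, and $\Sth$ are evaluated with $\mathcal L^0$ on $\rho_t$, so Eq.~\eqref{eq:forms} gives Eq.~\eqref{eq:cdr} directly.

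To obtain Eq.~\eqref{eq:main}, divide the analytic pieces into short intervals of length $\delta$. After the thermal contact in each interval, read out $o=k$ if exactly one recorded jump occurred and it was of type $k$, and $o=0$ otherwise. Apply $\mathcal F_k$ in the first case, and then clear the memory. One cycle reproduces Eq.~\eqref{eq:Wiseman} up to $O(\delta^2)$, so the states converge uniformly as $\delta\to0$.

The information acquired or discarded in a cycle is $\sum_o\pi_oD(\rho_o\Vert\bar\rho)$, evaluated before or after the feedback, where $\bar\rho=\sum_o\pi_o\rho_o$. The state for $o=0$ differs from $\bar\rho$ by $O(\delta)$ and contributes $O(\delta^2)$. Before the feedback, $\pi_k\rho_k=\delta L_k\rho_tL_k^\dagger+O(\delta^2)$. This gives Eq.~\eqref{eq:rates}, in agreement with Ref.~\cite{Honma2026}. The rate of $\Sth$ is $-\Tr(\mathcal L^0[\rho]\ln\rho)+\sum_k\Delta s_ka_k$, which is continuous in $\rho>0$. Hence $\Sth$ and $\Xi=\Stot-\Sth$ converge.

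The rate of $\Lambda_\tau$ is $\|\mathcal P_\rho\mathcal L^0[\rho]\|_1$, where $\mathcal P_\rho$ is the pinching onto the eigenspaces of $\rho$. This rate is bounded and upper semicontinuous in $\rho$. Indeed, the eigenprojectors of a nearby state group into clusters close to those of $\rho$, and further pinching cannot increase the trace norm. The limit superior of the discretized lengths is therefore at most $\Lambda_\tau$. A convergent subsequence of the pairs $(r,s)$ from Appendix B now satisfies Eq.~\eqref{eq:main} in the limit.

For a qubit, let $\bar\rho^-$ and $\bar\rho^+$ be the averaged states before and after the feedback in one cycle. One of their spectra majorizes the other. Steps (ii)--(iv) can thus be replaced by one of the discrete strokes of Appendix C and a rotation, which acquire the information $[S(\bar\rho^-)-S(\bar\rho^+)]_+$. By unitality, $S(\bar\rho^+)-S(\bar\rho^-)$ is at least the increment of $I$ in the original cycle. The thermal contacts are unchanged. Hence Eqs.~\eqref{eq:main-a} and \eqref{eq:main-b} hold with $\Ia$ replaced by $\int_0^\tau[-\dot I]_+\dd t$, which equals $|I|$ if $\dot I\leq0$.\\

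\textit{Appendix E: Speed limit and erasure cost.---}For ordered $r\succ p$, the support of $r$ lies in that of $p$. Summation by parts on this support gives
\begin{equation}
 S(p)-S(r)=D(r\Vert p)+\sum_x\sum_{y\leq x}(r_y-p_y)\ln\frac{p_x}{p_{x+1}} .
\end{equation}
The last term is nonnegative, so $S(p)-S(r)\geq D(r\Vert p)$~\cite{Ho2010}. Pinsker's inequality and Eq.~\eqref{eq:main} then give $\|r-p\|_1\leq\sqrt{2\Ia}$ and, likewise, $\|s-q\|_1\leq\sqrt{2\Xi}$. The triangle inequality yields
\begin{equation}
 d_T\leq\sqrt{2\Ia}+\sqrt{M_\tau\Sth}+\sqrt{2\Xi},
\end{equation}
which implies Eq.~\eqref{eq:qsl}. The same estimate shows that $S(s)=S(q)$ forces $s=q$, which gives the stated condition for $\inf\Stot=0$.

For erasure, $S(p)=\ln d$ and $s_1\geq q_1\geq1-\varepsilon$. Every ordered vector $a$ obeys Fano's inequality $S(a)\leq h(1-a_1)$, a refined version of which was applied to a single classical feedback stage in Ref.~\cite{Nagase2025}. It gives $S(s)\leq h(\varepsilon)$ and, with Eq.~\eqref{eq:main-a}, $1-r_1\geq e(I_*)$. Therefore,
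\begin{equation}\label{eq:gap}
 \|r-s\|_1\geq2[s_1-r_1]_+\geq2[e(I_*)-\varepsilon]_+ .
\end{equation}
Equations~\eqref{eq:Stot} and \eqref{eq:main} give
\begin{equation}
\begin{aligned}
 \beta Q&=\ln d-S(q)-\Ia+\Sth+\Xi\\
 &\geq\ln d-S(s)-I_*+\frac{\|r-s\|_1^2}{M_*},
\end{aligned}
\end{equation}
which is at least the right-hand side of Eq.~\eqref{eq:landauer}. The protocols of Appendix C approach equality when $r$ and $s=q$ have the form $(1-e,\frac{e}{d-1},\dots,\frac{e}{d-1})$, with $e=e(I_*)$ and $e=\varepsilon$, respectively. Finally, Eq.~\eqref{eq:landauer-net} follows from Eqs.~\eqref{eq:Sigma}, \eqref{eq:main-b}, and \eqref{eq:gap}, with $I_*$ replaced by $|I|$ as allowed by Appendix D.

\end{document}
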